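# Online Packing of Small Squares and Cubes with Near-Optimal Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1968, Meir and Moser showed that $d$-dimensional cubes of side length at most $x$ fit into the unit cube whenever their total volume is at most $x^d+(1-x)^d$. For small $x$, this wastes a volume of about $dx$, which is best possible. Their method starts by sorting the cubes. For online sequences, the known guarantee wastes $O(\sqrt x)$, and Fekete and Hoffmann asked how the online critical density depends on $x$.

We determine the exponent in every dimension. The optimal online waste is $x^{1-o(1)}$ for squares, $\Theta(x)$ for three-dimensional cubes, and $(d+o(1))x$ for every $d\ge4$, where even the leading constant equals the offline one.

We also consider a square container that grows with the input. For this variant, we raise the guaranteed density from $1/8$ to $1/4$, which gives a $2$-competitive method for minimizing the edge length.

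## 1 Introduction

The simplest certificate that a set of objects fits into a container is a bound on its total volume. For squares in a unit square, Moon and Moser [15] proved that an area of $1/2$ always suffices. The obstruction to a better bound consists of two large squares, so much more can be expected when all objects are small. Meir and Moser [14] made this precise: cubes of side length at most $x$ and total volume at most $x^d+(1-x)^d$ can be packed into $[0,1]^d$. In effect, all that is lost is one layer of thickness $x$ for each coordinate direction.

Both proofs rely on sorting, which makes neighboring objects almost equal in size. An online algorithm has to place each object irrevocably before it sees the next one. This leads to the following question, raised for squares by Fekete and Hoffmann [6]: *What is the largest volume $\delta_d(x)$ up to which every sequence of $d$-dimensional cubes of side length at most $x$ can be packed online into the unit cube?*

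The usual substitute for sorting is to round the objects into size classes and to reserve space for each class. This causes three kinds of loss: from rounding, from gaps between regions of different classes, and from reserved space that is never claimed. Making one of them smaller makes another one larger. It is therefore not clear that an online algorithm can come anywhere near the offline bound.

### 1.1 Our Results

We show that it can. All packings are axis-parallel, all algorithms are deterministic, and the bound $x$ is known in advance. For fixed $d$ and $x\to0$, we prove

$$
1-\delta_d(x)=
\begin{cases}
x^{1-o(1)} & \text{for } d=2,\\
\Theta(x) & \text{for } d=3,\\
dx+O\big(x^{2d/(d+3)}\big)=(d+o(1))\,x & \text{for } d\ge4.
\end{cases}
$$

The offline value is $dx+O(x^2)$ in all three cases.

The planar bound (Theorem 1) uses size classes built from integers without large prime factors, which allow many classes to share the same reserved space. The bounds for $d\ge3$ (Theorem 2) use a slightly tilted lattice of blocks, in which neighbors of different classes touch without a gap.

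As a second result, we show that a density of $1/4$ can be maintained in a dynamic square container, for squares of arbitrary size (Theorem 3).

We do not decide whether an area of $1/2$ can be packed online into the unit square when the sizes are unrestricted.

### 1.2 Related Work

**Online Packing into One Container.** For squares of unrestricted size, the guaranteed area has grown from $5/16$ (Januszewski and Lassak [9]) to $1/3$ (Han et al. [8]), $11/32$ (Fekete and Hoffmann [6]) and $2/5$ (Brubach [3]). For $d\ge5$, the offline value $2^{1-d}$ can be achieved online [9].

**Online Packing of Small Objects.** The box-packing method behind the online potato-sack theorem of Lassak and Zhang [10] gives $\delta_d(x)\ge1-O(\sqrt x)$. We are not aware of a better published bound for cubes. Small size alone does not make online packing easy: Aamand et al. [1] showed that for translational packing of small convex polygons, the online critical density is zero, while the offline one is positive.

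**Online Bin Packing.** Size classes bounded by unit fractions go back to Lee and Lee [11]. Serving a class by repeated halving is a technique of Coppersmith and Raghavan [4] and of Epstein and van Stee [5]; we use it in Lemma 2. In asymptotic bin packing, the space reserved for the classes disappears into an additive constant. In a single container, it is the main difficulty.

**Perfect Packings and Tilings.** Controlling a family of free rectangles by its total perimeter is standard in work on perfect packings; see Tao [16] and the references there. Tao also slides squares of almost equal size together so that gaps remain only at the corners, and McClenagan [13] extends this to cubes. The same pattern occurs in the Pythagorean tiling; see Führer [7]. These constructions are offline. Section 3 uses the same geometric effect for blocks whose sizes are revealed by an adversary.

**Dynamic Containers.** Fekete and Hoffmann [6] proved that a density of $1/8$ can be maintained in a growing square, and gave an upper bound of $3/7$. Abrahamsen and Beretta [2] showed that the same algorithm is exactly $6$-competitive for the area of the container, which is a factor of $\sqrt6$ for its edge length.

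## 2 Packing Squares into a Fixed Container

We scale the instance so that all objects have side length at most $1$ and the container is $[0,N]^d$, where $N=1/x$ is large. Constants in $O(\cdot)$ may depend on $d$.

In the plane, we may waste an area of $N^{1+o(1)}$. Rounding with this precision needs about $N$ classes, so a typical class can end up with only $N^{o(1)}$ of unused private space. However, small private regions of unrelated sizes do not fit together. Our *Divisor Tree Algorithm* resolves this conflict with three ideas.

- A class obtains space by splitting a larger square into equal squares, without any loss. The larger square is obtained in the same way, and larger sizes are shared by more classes.
- Integers with small prime factors provide enough such chains of sizes. A few dilations make them dense enough for rounding.
- Leftover space is recycled in rounds, and its perimeter roughly doubles per round.

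Sections 2.1 and 2.2 apply to all dimensions. Section 2.3 constructs the size classes, Section 2.4 describes the algorithm, and Section 2.5 bounds the waste.

### 2.1 An Upper Bound on $\delta_d(x)$

The following standard example works even offline.

**Lemma 1.** *For every $d\ge2$, we have $\delta_d(x)\le1-dx+O(x^2)$.*

*Proof.* Let $n=\lfloor1/x\rfloor+1$, and consider cubes of side length slightly larger than $1/n<x$. In the unit cube, each of them contains a point of $\{1/n,\dots,(n-1)/n\}^d$ in its interior. Hence $(n-1)^d+1$ of them cannot be packed. Their total volume is arbitrarily close to $(1-1/n)^d+n^{-d}=1-dx+O(x^2)$. ∎

### 2.2 Slots and Grids

A *class* has a side length $\sigma$, and its *slots* are cubes of side length $\sigma$. Each incoming object is assigned to a class and rounded up to a side length $\sigma2^{-j}$ with an integer $j\ge0$.

Each class keeps a collection of free cubes inside the slots it has received. To pack an object, it takes a smallest free cube of side length at least $\sigma2^{-j}$. If there is none, it requests a new slot. It splits this cube into $2^d$ equal cubes, and repeats this with one of the parts until the side length $\sigma2^{-j}$ is reached. The object goes into the resulting cube, and all other parts become free.

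**Lemma 2.** *At any time, the rounded objects of a class fill its slots except for a volume of at most $\sigma^d$.*

*Proof.* Free cubes of a given size are only created when the class has none of that size. Thus, for each $i\ge1$, there are at most $2^d-1$ free cubes of side length $\sigma2^{-i}$. Their total volume is at most $\sum_{i\ge1}(2^d-1)2^{-id}\sigma^d=\sigma^d$. ∎

It remains to serve an online sequence of requests for slots. A *grid* is a box that is partitioned into equal cubes, called its *tiles*. Tiles are always handed out in lexicographic order. Therefore, **the unused tiles of a grid form at most $d$ boxes**: group them by the first coordinate in which they differ from the last tile that was handed out.

### 2.3 Choosing the Size Classes

For the rest of Section 2, let $d=2$. Set

$$
u=\Big\lceil\sqrt{\ln N/\ln\ln N}\,\Big\rceil,\qquad y=\lceil N^{1/u}\rceil,\qquad T=y^u .
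$$

Then $N\le T\le2^uN$, and $y\to\infty$ as $N\to\infty$. Let $P$ be the set of primes in $(y/2,y]$. For large $N$, these primes are odd, and the prime number theorem gives $|P|\ge y/(3\ln y)$.

For $0\le r\le u$, let $Q_r$ be the set of products of $r$ primes from $P$, with repetitions allowed. Every $q\in Q_r$ satisfies $(y/2)^r\le q\le y^r$, so $|Q_r|\le y^r$. By unique factorization,

$$
|Q_u|\ \ge\ \frac{|P|^u}{u!}\ \ge\ \frac{y^u}{(3u\ln y)^u}\ =\ \frac{T}{(3\ln T)^u}. \tag{1}
$$

**Lemma 3.** *There is a set $W\subset[T,2T)$ of size $J\le1+(3\ln T)^u\ln T$ with the following property. For every $s\in(0,1]$, there are $w\in W$, $q\in Q_u$ and an integer $j\ge0$ such that*

$$
s\ \le\ \frac{w}{q\,2^{j}}\ \le\ 2^{2/T}s .
$$

*Proof.* For $q\in Q_u$, let $k(q)=\lfloor T\log_2q\rfloor\bmod T$. We first show that $k$ is injective. Suppose that $k(q)=k(q')$ with $q\ne q'$. After possibly exchanging $q$ and $q'$, there is an integer $a\ge0$ with $|\log_2q-\log_2(2^aq')|<1/T$. Because $q$ and $q'$ are odd, $q$ and $2^aq'$ are distinct integers. The smaller one is at most $T$, so the ratio of the larger to the smaller is at least $1+1/T\ge2^{1/T}$. This is a contradiction.

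Next we cover $\mathbb Z_T$ by translates of $-k(Q_u)$, using a classical argument (cf. Lorentz [12]). Choose $\lfloor(T/|Q_u|)\ln T\rfloor+1$ numbers $h\in\{0,\dots,T-1\}$ independently and uniformly. For one $h$, a fixed residue has the form $h-k(q)$ with probability $|Q_u|/T$. The probability that it is missed by all chosen $h$ is therefore less than $1/T$. Hence there is a choice $H$ that misses no residue. Fix it, and let $W=\{T\,2^{h/T}:h\in H\}$. The bound on $J$ follows from (1).

Given $s$, let $\lambda=T\log_2(s/T)$. Pick $h\in H$ and $q\in Q_u$ with $h-k(q)\equiv\lceil\lambda\rceil+1\pmod T$, and let $w=T2^{h/T}$. If $\varphi\in[0,1)$ is the fractional part of $T\log_2q$, then

$$
T\log_2\frac{w}{qs}=h-T\log_2q-\lambda=jT+\gamma,\qquad \gamma=\lceil\lambda\rceil-\lambda+1-\varphi\in(0,2),
$$

for an integer $j$. Thus $w/(q2^j)=2^{\gamma/T}s$. Finally, $w\ge T\ge qs$ implies $jT+\gamma\ge0$, so $j\ge0$. ∎

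The classes are the pairs $(w,q)\in W\times Q_u$, with slots of side length $w/q$. Each incoming square is assigned to a class and rounded according to Lemma 3.

### 2.4 The Divisor Tree Algorithm

**Nodes.** For $0\le r\le u$, the *nodes of level $r$* are the pairs $(w,q)\in W\times Q_r$. There are at most $Jy^r$ of them, and the nodes of level $u$ are the classes. The tiles of a node $(w,q)$ have side length $w/q$. For $r\ge1$, its *parent* is $(w,q/p)$, where $p$ is the least prime factor of $q$. A tile of the parent splits exactly into $p\times p$ tiles of $(w,q)$.

Define

$$
b_r=2^{u+1}y^{\,u+1-r}\qquad(0\le r\le u+1).
$$

Then $b_r=y\,b_{r+1}$, and a tile of level $r$ has side length

$$
w/q\ <\ 2T(2/y)^r\ \le\ b_{r+1}. \tag{2}
$$

**Rounds.** Every node holds at most one *open grid* of its tiles; initially it has none. The algorithm runs in rounds $r=0,\dots,u$. Round $r$ starts with a list $\mathcal R_r$ of empty rectangles and an empty *reserve*. The list $\mathcal R_0$ consists of the container. Only nodes of level at least $r$ take part in round $r$.

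A request for a slot is a request for a tile of a node of level $u$. In round $r$, a node $\nu$ serves a request as follows.

1. If the open grid of $\nu$ has an unused tile, hand out the next one.
2. Otherwise, if $\nu$ has level greater than $r$, request a tile from its parent. Split it into tiles of $\nu$, make this the open grid of $\nu$, and go to Step 1.
3. Otherwise, remove a rectangle from $\mathcal R_r$. Place the largest possible grid of tiles of $\nu$ in its lower left corner; this grid may be empty. Make it the open grid of $\nu$. Add the two remaining strips, to the right of the grid and above it, to the reserve. Go to Step 1.

Round $r$ ends when Step 3 finds the list empty. At this point, the unused parts of the open grids of all nodes of level $r$ are added to the reserve, as at most two rectangles per node. Nodes of higher level keep their grids. Each rectangle of the reserve is then cut, by a regular subdivision with as few parts as possible, into rectangles with both sides at most $b_{r+1}$. These form $\mathcal R_{r+1}$.

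The pending request for a slot has not yet consumed any tile, and it is restarted in round $r+1$. If round $u$ ends, the algorithm stops with failure.

### 2.5 Combined Analysis

Between requests, the container is partitioned into the slots handed out so far, the unused tiles of open grids, the rectangles remaining in the current list, and the reserve. In particular, the packing is feasible. If the algorithm fails, the container is partitioned into the slots handed out and the rectangles of $\mathcal R_{u+1}$.

**Lemma 4.** *The initial number $n_r$ of rectangles in $\mathcal R_r$ satisfies $n_r\le3Jy\,(2y)^r$ for $0\le r\le u+1$.*

*Proof.* All rectangles in $\mathcal R_r$ have sides at most $b_r$; for $r=0$, this holds because $N\le T\le b_0$.

Each of them contributes two strips to the reserve. A strip has length at most $b_r$ and is narrower than a tile of level $r$. By (2), it is cut into at most $y$ pieces.

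An open grid of level $r$ either lies in a rectangle of $\mathcal R_r$ or is a tile of level $r-1$. In both cases its sides are at most $b_r$. Its unused part is therefore cut into at most $2y^2$ pieces. Hence

$$
n_{r+1}\ \le\ 2y\,n_r+2y^2\cdot Jy^r .
$$

After division by $(2y)^{r+1}$, this says that $n_r/(2y)^r$ grows by at most $Jy\,2^{-r}$ in round $r$. As $n_0=1$, it never exceeds $1+2Jy\le3Jy$. ∎

**Theorem 1.** *There is a constant $C$ such that, for all sufficiently small $x$, the Divisor Tree Algorithm packs every sequence of squares with side lengths at most $x$ and total area at most*

$$
1-x\cdot\exp\Big(C\sqrt{\ln(1/x)\,\ln\ln(1/x)}\Big)
$$

*into the unit square. Consequently, $1-\delta_2(x)=x^{1-o(1)}$.*

*Proof.* Suppose that the algorithm fails. The uncovered part of $[0,N]^2$ has three contributions.

1. *The rectangles of $\mathcal R_{u+1}$.* Their sides are at most $b_{u+1}=2^{u+1}$. By Lemma 4, their total area is at most $3Jy(2y)^{u+1}4^{u+1}=3\cdot8^{u+1}Jy^2T$.
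2. *Free space inside slots.* There are at most $JT$ classes. By Lemma 2 and (2), this area is at most $4^{u+1}JT$.
3. *Rounding.* By Lemma 3, this area is at most $(1-2^{-4/T})N^2\le3N^2/T\le3N$.

We have $T\le2^uN$, $\ln J=O(u\ln\ln N)$ and $\ln y=O((\ln N)/u)$. Thus the uncovered area is at most

$$
N\exp\Big(O\big(u\ln\ln N+(\ln N)/u\big)\Big)=N\exp\Big(O\big(\sqrt{\ln N\,\ln\ln N}\big)\Big).
$$

After scaling back, the squares packed before the failure already have at least the stated area, for a suitable $C$. Together with the rejected square, they exceed it. The final claim follows with Lemma 1. ∎

## 3 Packing Cubes into a Fixed Container

For $d\ge3$, we can remove the subpolynomial factor. There is now enough room to give every class a private block of side length about $b$, where $b$ is a power of $N$. The difficulty lies in the gaps between blocks. If each block is confined to a cell of a fixed partition, it may leave a gap of constant width along its facets, which wastes a fraction of order $1/b$.

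Our *Skew Lattice Algorithm* reduces this fraction to $O(1/b^2)$.

- In each direction, a block starts exactly where its predecessor ends.
- The number of slots in each direction is chosen so that the block ends within distance $1$ of a prescribed target. Thus, errors do not accumulate.
- The targets form a slightly tilted lattice, which keeps diagonal neighbors apart for all possible errors.

Section 3.1 gives an overview, Section 3.2 places the blocks, and Section 3.3 recycles their unused parts. The parameters are chosen in Section 3.4.

### 3.1 Algorithm Overview

We use $K$ classes, with slots of side length $2^{-\kappa/K}\le1$ for $\kappa=0,\dots,K-1$. Every side length is rounded up to the nearest number $2^{-k/K}$ with an integer $k\ge0$. This number has the form $2^{-\kappa/K}2^{-j}$, so Section 2.2 applies.

Each class takes its slots from one open grid. When a slot is requested and none is left, the class obtains new grids until it gets a nonempty one. In round $0$, these grids come from the blocks of Section 3.2. In later rounds, they come from the lists of Section 3.3. A round ends when a grid is needed and the supply is exhausted; the request is then passed to the next round.

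### 3.2 Placing the Blocks

Let $S=(s_{ij})$ be the skew-symmetric $d\times d$ matrix with $s_{ij}=2^j$ for $i<j$. With $\alpha=d2^d$, we have $\|Sv\|_\infty\le\alpha\|v\|_\infty$ for all $v$. Let $4\alpha+2\le b\le N$, and define

$$
t(z)=bz+Sz,\qquad M=\lceil2N/b\rceil+2,\qquad Z=\{-M,\dots,M\}^d .
$$

We write $e_i$ for the unit vectors and $a^+=\max\{a,0\}$. Note that $t_i(z-e_i)=t_i(z)-b$.

The points of $Z$ are used in lexicographic order. When a class with slots of side length $\sigma$ needs a grid, it takes the next $z\in Z$ and receives the *block*

$$
B(z)=\prod_{i=1}^d\,[\ell_i(z),r_i(z)],
$$

which is defined as follows.

- Let $\ell_i(z)=r_i(z-e_i)$ if $z_i>-M$, and $\ell_i(z)=0$ otherwise.
- Let $r_i(z)$ be the largest number $\ell_i(z)+n\sigma$, with an integer $n\ge0$, that does not exceed $t_i(z)^+$.

The block is a possibly empty grid of slots. Those of its slots that lie in the container form the new open grid of the class.

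If $z_i=-M$, then $t_i(z)\le-(b-\alpha)M<0$. By induction on $z_i$, it follows that $r_i(z)$ is well defined and that

$$
(t_i(z)-b)^+-1<\ell_i(z)\le(t_i(z)-b)^+,\qquad t_i(z)^+-1<r_i(z)\le t_i(z)^+ . \tag{3}
$$

In particular, all sides of a block are at most $b+1$. The next two lemmas hold for every assignment of classes to the points of $Z$.

**Lemma 5.** *The blocks have pairwise disjoint interiors.*

*Proof.* Consider blocks $B(z)$ and $B(z')$ with nonempty interiors, and let $v=z'-z\ne0$. If $v=\pm e_i$, one block starts where the other one ends in direction $i$. In all other cases, we claim that $\|t(v)\|_\infty\ge b+1$.

1. *$\|v\|_\infty\ge2$.* Then $\|t(v)\|_\infty\ge2(b-\alpha)\ge b+1$.
2. *$v\in\{-1,0,1\}^d$ has at least two nonzero entries.* Let $i$ be the first index with $v_i\neq0$. Then $(Sv)_i=\sum_{j>i}2^jv_j$ is a nonempty signed sum of distinct powers of $2$, so it is not zero. By skew-symmetry, the integers $v_k(Sv)_k$ sum to zero. As they do not all vanish, one of them is at least $1$. For this $k$, we get $v_kt_k(v)=b+v_k(Sv)_k\ge b+1$.

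After possibly exchanging $z$ and $z'$, we thus have $t_k(z')\ge t_k(z)+b+1$ for some $k$. Since $B(z)$ has nonempty interior, $r_k(z)>0$, and so $t_k(z)>0$. Now (3) gives

$$
r_k(z)\le t_k(z)\le t_k(z')-b-1<\ell_k(z'),
$$

which separates the two blocks. ∎

**Lemma 6.** *At the end of round $0$, the blocks cover $[0,N]^d$ except for a volume of $O(N^d/b^2)$.*

*Proof.* The linear map $t$ satisfies $\|t(\xi)\|_\infty\ge(b-\alpha)\|\xi\|_\infty$, so it is invertible. Let $p=t(\xi)\in[0,N]^d$; then $\|\xi\|_\infty\le2N/b$. Round all coordinates of $\xi$ up to obtain $z$, and let $f=z-\xi\in[0,1)^d$. The point $z$ and all points $z\pm e_k$ belong to $Z$. Moreover,

$$
|\,t_i(z)-p_i-bf_i\,|\le\alpha\qquad\text{for all } i. \tag{4}
$$

Call $i$ *regular* if $2\alpha+1\le bf_i\le b-2\alpha-1$. We claim that $p$ is covered if all indices except possibly one index $k$ are regular.

Let $z'\in\{z-e_k,z,z+e_k\}$ and $i\ne k$. Then $|t_i(z')-t_i(z)|\le\alpha$, so (4) gives $1\le t_i(z')-p_i\le b-1$. With (3) and $p_i\ge0$, we obtain

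$$
\ell_i(z')\le(t_i(z')-b)^+\le p_i\le t_i(z')-1<r_i(z').
$$

In direction $k$, the intervals of these three blocks follow each other without a gap. By (4), we have $-\alpha\le t_k(z)-p_k\le b+\alpha$. Therefore

$$
\ell_k(z-e_k)\le(t_k(z)-2b)^+\le p_k\le t_k(z)+b-1<r_k(z+e_k).
$$

Hence one of the three blocks contains $p$, as claimed.

An uncovered point thus has two indices that are not regular. For each $z$, the corresponding vectors $f$ have measure at most $\binom d2\big((4\alpha+2)/b\big)^2$. There are $O((N/b)^d)$ choices for $z$, and $t$ multiplies volumes by at most $(b+\alpha)^d$. The product of these three quantities is $O(N^d/b^2)$. ∎

### 3.3 Reusing the Open Grids

Let $\beta_j=(b+1)2^{-j}$. We maintain that all grids of round $j$ have sides at most $\beta_j$.

When round $j$ ends and $\beta_j\le1$, the algorithm stops with failure. Otherwise, all open grids are closed. Their unused slots form at most $dK$ boxes. We halve each of them in every direction, which gives a list of at most $d2^dK$ boxes with sides at most $\beta_{j+1}$.

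In round $j+1$, a class that needs a grid removes a box from this list and places the largest possible grid of its slots in a corner. The rest of the box is discarded.

**Lemma 7.** *If the algorithm fails, the volume discarded in rounds $j\ge1$ and the volume of the unused slots add up to $O(Kb^{d-1})$.*

*Proof.* The discarded part of a box lies within distance $1$ of $d$ of its facets. In round $j$, it has volume at most $d\beta_j^{d-1}$. The sum over all boxes and rounds is at most $d^22^dK\sum_{j\ge1}\beta_j^{d-1}=O(Kb^{d-1})$. The last open grids have sides at most $1$, so their total volume is at most $K$. ∎

### 3.4 Combined Analysis

**Theorem 2.** *For every $d\ge3$, there is a constant $C_d$ such that, for all sufficiently small $x$, the Skew Lattice Algorithm packs every sequence of cubes with side lengths at most $x$ and total volume at most*

$$
(1-x)^d-C_d\,x^{2d/(d+3)}
$$

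*into the unit cube. Consequently, $1-\delta_3(x)=\Theta(x)$, and $1-\delta_d(x)=dx+O(x^{2d/(d+3)})=(d+o(1))x$ for $d\ge4$.*

*Proof.* The packing is feasible by Lemma 5, because later rounds only use unused slots of earlier rounds.

Suppose that the algorithm fails. A slot of a block that meets $[0,N-1]^d$ lies in the container. By Lemma 6, the grids of round $0$ therefore have total volume at least $(N-1)^d-O(N^d/b^2)$. By Lemma 7, all but $O(Kb^{d-1})$ of this volume has been handed out as slots. Inside these slots, a volume of at most $K$ is free by Lemma 2, and at most $(1-2^{-d/K})N^d\le dN^d/K$ is lost to rounding. The packed cubes thus have total volume at least

$$
(N-1)^d-O\Big(\frac{N^d}{b^2}+Kb^{d-1}+\frac{N^d}{K}\Big).
$$

Choose $b=N^{d/(d+3)}$ and $K=\lceil b^2\rceil$. Then all three error terms are $O(N^{d-2d/(d+3)})$, and division by $N^d$ gives the first claim. The exponent $2d/(d+3)$ equals $1$ for $d=3$ and lies strictly between $1$ and $2$ for $d\ge4$. The remaining claims follow with Lemma 1. ∎

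## 4 Packing into a Dynamic Container

We return to the plane and drop the bound on the side lengths. The container is now a square that may be enlarged at any time. Its *density* is the packed area divided by the area of the container. We use next-fit shelves in which small squares are collected in columns, as in [3,6], but we let the shelves grow outward.

### 4.1 The Growing Shelf Algorithm

The algorithm maintains a rectangular *core* with sides $a\le b$, and a current *shelf* that stands outside the core on a side of length $b$. The first square forms the first core. Let $\rho=2^{-1/3}$, and let $m$ be the smallest integer power of $\rho$ that is at least $b/12$. Then $b/12\le m\le0.105\,b$.

The shelf is packed with *objects*, each of which has a *value*.

- A square of side length $s>m$ is an object of width $s$ and value $s^2$.
- A smaller square is rounded up to the nearest power $w$ of $\rho$ and put into the open *column* of width $w$. If there is none, we create a column of $\lceil m/(\rho^2w)\rceil$ cells of side length $w$. This is an object of width $w$ and value $mw$. It stays open until all its cells are occupied.

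A full column contains an area of at least its value. Its height is at most $2m$: for $w=m,\rho m,\rho^2m,\rho^3m$, it has $2,2,3,4$ cells, and for smaller $w$, its height is less than $(\rho^{-2}+\rho^4)m<2m$.

Objects are placed side by side on the shelf. Let $t$ be the height of the tallest one. The container has edge length $L=\max\{b,a+t\}$.

An empty shelf accepts any object. If a new object would make a nonempty shelf longer than $b$, we close the shelf instead. The core is enlarged to the rectangle with sides $\max\{b,t\}$ and $a+t$, and the incoming square is processed again on a new shelf.

Note that $b$ and $m$ never decrease. Moreover, the square that is processed again creates an object at least as wide as the rejected one. Indeed, if it has just dropped below the threshold, no column of its width exists yet.

### 4.2 A Lower Bound on the Density

**Lemma 8.** *If the first object on the current shelf has width $w$, then the objects in the core have total value at least $0.41\,ab-mw$.*

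*Proof.* This holds for the first core, whose value is $ab$. Suppose that a shelf is closed by an object of width $w'$. It suffices to show that the value of the new core is at least $0.41$ times its area, minus $mw'$. The occupied length of the shelf exceeds $b-w'$, and every object on it has a value of at least $m$ times its width.

1. *The tallest object is a square with $t>b$.* Then it is the only object, and the total value is at least $0.41\,ab-mt+t^2$. This exceeds $0.41\,t(a+t)$ by at least $(0.59-0.105-0.41)t^2>0$.
2. *The tallest object is a square with $t\le b$.* As $w\le t$, the total value is at least $0.41\,ab-mw'+(mb-2mt+t^2)$. We need the bracket to be at least $0.41\,bt$. With $\mu=m/b$, this holds for all $t$ if $(2\mu+0.41)^2\le4\mu$. The latter is true for $\mu=1/12$ and $\mu=0.105$, and by convexity in between.
3. *The tallest object is a column.* The value of the first object is at least $2mw-m^2$, whether it is a square or a column. Thus the total value is at least $0.41\,ab-mw'+m(b-m)$. As $t\le2m$, we have $m(b-m)\ge0.895\,mb\ge0.41\,bt$. ∎

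**Theorem 3.** *The Growing Shelf Algorithm maintains a density of at least $1/4$. In particular, it is $2$-competitive for the edge length of the container.*

*Proof.* Let $A$ be the packed area. We show $A\ge L^2/4$ by induction. If $a+t\le b$, the container has not grown since the core was formed. If $t>b$, then $A\ge t^2$ and $L\le2t$. Otherwise, scale to $b=1$, so that $t\le1$, $1-t\le a\le1$ and $L=a+t$.

There is at most one open column of each width $\rho^km$ with $k\ge0$, and it contains a square. Hence the total value exceeds $A$ by at most

$$
m^2\sum_{k\ge0}\big(\rho^k-\rho^{2k+2}\big)<3.15\,m^2<0.035 .
$$

If the tallest object on the shelf is a square, the shelf has value at least $mw+t^2-mt$, and Lemma 8 gives $A\ge0.41\,a+t^2-0.105\,t-0.035$. If it is a column, we get $A\ge0.41\,a-0.035$ and $t\le0.21$.

In both cases, the bound on $A-(a+t)^2/4$ is concave in $a$, so we only need to check $a=1$ and $a=1-t$. For a square, we obtain $0.75\,t^2-0.605\,t+0.125$ and $t^2-0.515\,t+0.125$, which are positive because their discriminants are negative. For a column, we obtain at least $0.375-1.21^2/4>0$ and $0.41\cdot0.79-0.285>0$.

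Every feasible container has edge length at least $\sqrt A$, which gives the competitive factor. ∎

## 5 Conclusion

We have shown that small squares and cubes can be packed online almost as densely as offline. The waste has the same exponent in every dimension, the same order for $d\ge3$, and the same leading constant for $d\ge4$.

Two gaps remain in low dimensions. In the plane, we do not know whether the waste is $O(x)$; a lower bound of $\omega(x)$ would separate online from offline square packing. For $d=3$, the three error terms of Theorem 2 are exactly as large as the loss at the walls, and the leading constant is open. It is also natural to ask for the optimal exponent when the objects are rectangles with sides at most $x$.

Our estimates for a fixed container are asymptotic in $x$. They do not help with sequences that contain squares comparable to the container, so the question of whether $\delta_2(1)=1/2$ remains open. For a dynamic container, the optimal density lies between $1/4$ and the upper bound of $3/7$ from [6].
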